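\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Mn}{M$^{\natural}$}
\newcommand{\EXC}{\textup{(M$^{\natural}$-EXC)}}

\title{An Elementary Proof of the Multiple Exchange Property\\
for \Mn-concave Functions and Valuated Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murota derived the multiple exchange property of \Mn-concave set functions
and valuated matroids from the Fenchel-type duality theorem and the conjugacy
theorem of discrete convex analysis. This note proves it from the exchange
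axiom alone, by a short induction on the size of the set to be exchanged.
The induction uses the convolution of two set functions, whose exchange
property is also given a short direct proof.
\end{abstract}

\section{Introduction}
\label{SCintro}

In discrete convex analysis \cite{Mdca}, the \Mn-concave functions of
Murota--Shioura \cite{MS99} are defined by an axiom that moves one element
at a time. Among set functions they include the valuated matroids of
Dress--Wenzel \cite{DW92}. By Fujishige--Yang \cite{FY03}, they also describe
the valuations with the gross substitutes (GS) property of
Kelso--Crawford \cite{KC82}.

For matroid bases, Brylawski \cite{Bry73}, Greene \cite{Gre73} and
Woodall \cite{Woo74} showed that a whole subset can be exchanged at once.
Murota \cite{Mmult} extended this to \Mn-concave set functions, and concluded
that (GS) implies the strong no complementarities condition of
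Gul--Stacchetti \cite{GS99}. His proof rests on two of the principal theorems
of discrete convex analysis. Fenchel-type duality turns the claim into an
inequality for conjugate functions, and the conjugacy theorem supplies the
submodularity from which this inequality is derived. The sequel \cite{Mstrong}
refines the same argument, and the survey \cite{Msurvey} draws on these two
papers. We know of no earlier proof that avoids duality.

The aim of this note is to give a short proof that uses nothing beyond the
definition. It involves no min-max theorem, conjugate function, price vector
or submodularity, and it does not assume the matroid case.
Section~\ref{SCresult} states the theorem and an auxiliary proposition on
convolution. The theorem is proved in Section~\ref{SCproof} and the proposition
in Section~\ref{SCconv}.

\section{Results}
\label{SCresult}

We identify a subset of a finite set $E$ with its characteristic vector in
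$\ZZ^{E}$, and an element of $E$ with its unit vector. The symbol $0$, which is
never an element of $E$, stands for the zero vector. The signs $+$ and $-$
between sets or elements always denote vector operations; for instance, $X+Y$
takes the value $2$ on $X\cap Y$.

For $g:\ZZ^{E}\to\RR\cup\{-\infty\}$, put $\dom g=\{x\mid g(x)>-\infty\}$ and
consider the following axiom.
\begin{quote}
\textbf{(M$^{\natural}$-EXC)} \
If $x,y\in\dom g$ and $x_{i}>y_{i}$, then some
$j\in\{e\in E\mid x_{e}<y_{e}\}\cup\{0\}$ satisfies
\[
 g(x)+g(y)\le g(x-i+j)+g(y+i-j).
\]
\end{quote}
We call such a $j$ a \emph{partner} for $(x,y,i)$. The two vectors on the right
then belong to $\dom g$.

Let $N$ be a finite set. A set function $f:2^{N}\to\RR\cup\{-\infty\}$ is viewed
as a function on $\ZZ^{N}$ with value $-\infty$ outside $\{0,1\}^{N}$. It is
\emph{\Mn-concave} if $\dom f\ne\emptyset$ and \EXC{} holds. This is the
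definition used in \cite{Mmult}, whose two alternatives correspond to $j=0$ and
$j\ne0$. Our subject is the main theorem of that paper.

\begin{theorem}[{Murota \cite[Theorem 2.1]{Mmult}}]\label{THmain}
Let $f:2^{N}\to\RR\cup\{-\infty\}$ be \Mn-concave, let $X,Y\subseteq N$, and let
$I\subseteq X\setminus Y$. Then
\begin{equation}\label{mult}
 f(X)+f(Y)\le\max_{J\subseteq Y\setminus X}
 \{f((X\setminus I)\cup J)+f((Y\setminus J)\cup I)\}.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{SCproof}.
\end{proof}

If $f$ is a valuated matroid, all members of $\dom f$ have the same size, so for
$X,Y\in\dom f$ a maximizer in \eqref{mult} has $|J|=|I|$. The theorem of
Brylawski, Greene and Woodall is the case where, in addition, $f=0$ on $\dom f$.

The proof uses the following special case of the known closure of \Mn-concavity
under convolution (see Remark~\ref{RMconv}). A maximum over the empty set is
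$-\infty$.

\begin{proposition}\label{PRconv}
If $f_{1},f_{2}:2^{N}\to\RR\cup\{-\infty\}$ are \Mn-concave, then \EXC{} holds
for
\[
 h(z)=\max\{f_{1}(A)+f_{2}(B)\mid A,B\subseteq N,\ A+B=z\}
 \qquad(z\in\ZZ^{N}).
\]
\end{proposition}
\begin{proof}
See Section~\ref{SCconv}, which is independent of Section~\ref{SCproof}.
\end{proof}

\section{Proof of Theorem~\ref{THmain}}
\label{SCproof}

If the elements of $I$ are simply exchanged one after another, a later exchange
may send an earlier element back. To prevent this we exchange against the
original set $Y$, which contains no element of $I$. The resulting pair of sets
may have the wrong sum, and the following triangle inequality corrects the
error.

\begin{lemma}\label{LMtri}
Let $h:\ZZ^{N}\to\RR\cup\{-\infty\}$ satisfy \EXC{}. For $w\in\ZZ^{N}$, $i\in N$
and $j,k\in(N\setminus\{i\})\cup\{0\}$, we have
\[
 h(w+i-k)+h(w+k-j)\le h(w)+h(w+i-j).
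\]
\end{lemma}
\begin{proof}
Put $\sigma(l)=h(w+i-l)+h(w+l-j)$. The claim is $\sigma(k)\le\sigma(i)$, and
clearly $\sigma(j)=\sigma(i)$. The only possible partner for $(w+i,\,w-j,\,i)$
is $0$, so $\sigma(0)\le\sigma(i)$. For $k\notin\{0,j\}$, the only possible
partners for $(w+k-j,\,w+i-k,\,k)$ are $i$, $j$ and $0$, so
$\sigma(k)\le\max\{\sigma(i),\sigma(j),\sigma(0)\}=\sigma(i)$.
(In both steps the conclusion is trivial if one of the two vectors lies outside
$\dom h$.)
\end{proof}

We prove \eqref{mult} for all $(X,Y,I)$ by induction on $|I|$. We may assume
$X,Y\in\dom f$ and $I\ne\emptyset$, since otherwise $J=\emptyset$ will do.
Fix $i\in I$, put $w=X+Y$, and define
\begin{equation}\label{hdef}
 h(z)=\max\{f(A)+f(B)\mid X\setminus I\subseteq A\subseteq N,\ \
 I\subseteq B\subseteq N,\ \ A+B=z\}.
\end{equation}
The pairs $(A,B)$ admitted for $z=w$ are exactly
$((X\setminus I)\cup J,\,(Y\setminus J)\cup I)$ with $J\subseteq Y\setminus X$.
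Hence our goal is
\[
 f(X)+f(Y)\le h(w).
\]
An exchange between two sets leaves their common elements in place, so $f$
remains \Mn-concave when it is restricted to the supersets of $X\setminus I$, or
to those of $I$. By Proposition~\ref{PRconv}, $h$ satisfies \EXC{}.

First, for any $k\in(Y\setminus X)\cup\{0\}$, apply the induction hypothesis to
$(X,\,Y+i-k,\,I-i)$. It yields two sets with sum $w+i-k$. The first contains
$X\setminus I$. The second receives $I-i$ and keeps $i$, since it gives up no
element of $X$. Therefore
\begin{equation}\label{step1}
 f(X)+f(Y+i-k)\le h(w+i-k)\qquad(k\in(Y\setminus X)\cup\{0\}).
\end{equation}

Next, let $j$ be a partner for $(X,Y,i)$. Then $h(w+i-j)$ is finite by
\eqref{step1}; let $(A,B)$ attain it. As the $i$th component of $w+i-j$ is $2$,
we have $i\in A\setminus Y$. Let $k$ be a partner for $(A,Y,i)$. Since
$A\supseteq X\setminus I\supseteq X\cap Y$, we have
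$k\in(Y\setminus X)\cup\{0\}$. The pair $(A-i+k,\,B)$ is admitted in
\eqref{hdef} for $z=w+k-j$, and so
\begin{align*}
 f(X)+f(Y)+h(w+i-j)
 &= f(X)+f(Y)+f(A)+f(B)\\
 &\le f(X)+f(Y+i-k)+f(A-i+k)+f(B)\\
 &\le h(w+i-k)+h(w+k-j)\\
 &\le h(w)+h(w+i-j).
\end{align*}
The first inequality holds by the choice of $k$, the second by \eqref{step1} and
\eqref{hdef}, and the third by Lemma~\ref{LMtri}. Cancelling the finite number
$h(w+i-j)$ gives $f(X)+f(Y)\le h(w)$. \qed

\begin{remark}
Viewing the choice of $J$ as the division of $Y\setminus X$ between two minors
goes back to Woodall \cite{Woo74} and McDiarmid \cite{McD75}, and is also the
starting point of \cite{Mmult}. These authors go on to apply a min-max theorem,
as do Oki--Schwarcz \cite{OS25} in their recent generalization for matroids.
Here that step is replaced by a comparison of $h(w)$ with the values of $h$ at
three neighbouring points.
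\end{remark}

\begin{remark}
The same induction gives the refinement $|J|\le|I|$ of \cite{Mstrong}, if one
quotes the following fact (\cite[Theorem 4.2]{MS99}; see
\cite[Lemma 1]{Mstrong}): for an \Mn-concave $f$, sets $A,A'\in\dom f$ with
$|A|\le|A'|$, and $i\in A\setminus A'$, there is a nonzero partner for
$(A,A',i)$. This fact shows that restriction to the sets of size at most $|X|$
preserves \EXC{}: take a nonzero partner if $|A'|=|X|$, and any partner
otherwise. We may therefore add the constraint $|A|\le|X|$ to \eqref{hdef};
for $z=w$ it says $|J|\le|I|$. The pair behind \eqref{step1} meets it by the
strengthened induction hypothesis, and $(A-i+k,\,B)$ meets it because
$|A-i+k|\le|A|$.
\end{remark}

\section{A Direct Proof of Proposition~\ref{PRconv}}
\label{SCconv}

Regard $f_{1}(A)+f_{2}(B)$ as a set function on two disjoint copies of $N$. It
satisfies \EXC{}, since we can exchange within the copy that contains the given
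element. We obtain $h$ from it by merging the two copies of each element of $N$,
one element after another. The coordinates not yet merged take only the values
$0$ and $1$ on the effective domain, so it suffices to prove the following.

\begin{lemma}\label{LMmerge}
Let $g:\ZZ^{E}\to\RR\cup\{-\infty\}$ satisfy \EXC{}, and let $a,b\in E$ be
distinct elements with $x_{a},x_{b}\in\{0,1\}$ for all $x\in\dom g$. Let $\pi$
be the linear map that replaces the coordinates $a$ and $b$ by one new
coordinate $c$ holding their sum; thus $\pi(a)=\pi(b)=c$, and $\pi(e)=e$ for the
other $e\in E$. Then $\bar g(u)=\max\{g(x)\mid\pi(x)=u\}$ satisfies \EXC{}.
\end{lemma}
\begin{proof}
Let $u,v\in\dom\bar g$ and $u_{i}>v_{i}$. We seek a partner for $(u,v,i)$ in
$P=\{e\mid u_{e}<v_{e}\}\cup\{0\}$. Let $x$ and $y$ attain the maxima $\bar g(u)$
and $\bar g(v)$. We shall use repeatedly that $g(z)\le\bar g(\pi(z))$ for all
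$z$.

\smallskip
\emph{Case 1: $(x_{a}-y_{a})(x_{b}-y_{b})\ge0$.}
Here $x_{e}<y_{e}$ implies $\pi(e)\in P$. Choose $i'\in E$ with $\pi(i')=i$ and
$x_{i'}>y_{i'}$, and let $j$ be a partner for $(x,y,i')$. Then $\pi(j)$ is a
partner for $(u,v,i)$.

\smallskip
\emph{Case 2: $(x_{a}-y_{a})(x_{b}-y_{b})<0$.}
By symmetry, let $(x_{a},x_{b})=(1,0)$ and $(y_{a},y_{b})=(0,1)$. Then
$u_{c}=v_{c}$, so $i\ne c$ and $x_{i}>y_{i}$. A partner for $(x,y,i)$ lies in
$P\cup\{b\}$, and if it lies in $P$ it is also a partner for $(u,v,i)$. We may
thus assume that it is $b$:
\[
 \bar g(u)+\bar g(v)\le g(x-i+b)+g(y+i-b).
\]
The two vectors on the right have $(a,b)$-components $(1,1)$ and $(0,0)$. Hence
there is a partner $j\in P\cup\{i\}$ for $(x-i+b,\,y+i-b,\,a)$, and
\begin{equation}\label{second}
 \bar g(u)+\bar g(v)\le g(x-i+j+b-a)+g(y+i-j+a-b).
\end{equation}
Note that $\pi(a-b)=0$. If $j\in P$, then \eqref{second} shows that $j$ is a
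partner for $(u,v,i)$. If $j=i$, then \eqref{second} and
$g(x+b-a)\le\bar g(u)$ show that $y+a-b$ also attains $\bar g(v)$. This vector
agrees with $x$ at $a$ and $b$, so Case~1 applies with it in place of $y$.
\end{proof}

\begin{remark}\label{RMconv}
The statements of Proposition~\ref{PRconv} and Lemma~\ref{LMmerge} are not new.
Closure under convolution and aggregation is due to Murota (\cite{Mstein},
\cite[Theorems 6.13 and 6.15]{Mdca}; see also \cite[Section 6.1]{Meco}). The
plan of reaching the convolution by merging two coordinates at a time is taken
from Kobayashi--Murota--Tanaka \cite{KMT07}, who carry it out, by a much longer
argument, for functions on jump systems. For the $0$-$1$ coordinates needed
here, the two cases above suffice.
\end{remark}

\begin{remark}
The proofs in Sections~\ref{SCproof} and \ref{SCconv} only add, compare and
cancel function values. They remain valid when $\RR$ is replaced by any totally
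ordered abelian group.
\end{remark}

\end{document}
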